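\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\md}{\operatorname{-mod}}

\begin{document}

\title{Semiregular bimodules and Feigin--Fuchs duality for $\mathscr{W}$-algebras}
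\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon showed that the renormalized derived categories of modules for the principal $\cW$-algebras at levels $\kappa$ and $-\kappa+2\kappa_c$ are dual. We give a direct proof. The duality is represented by a sequence of bimodules, obtained by Drinfeld--Sokolov reduction from Fock modules of a $\beta\gamma$ system. The argument does not use categorical actions of loop groups, Kac--Moody duality, or the affine Skryabin theorem.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Fuchs discovered that passing from central charge $c$ to $26-c$ reverses the arrows between Verma modules for the Virasoro algebra \cite{FF}. This symmetry can be explained by semi-infinite cohomology, or by the semiregular bimodule of Voronov, Arkhipov and Soergel \cite{V,Ar1,S}. The usual constructions are not available for a general $\cW$-algebra, whose commutation relations are nonlinear.

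Dhillon extended the duality to all principal $\cW$-algebras and to their entire categories of representations \cite{D}. His proof begins with the corresponding duality for Kac--Moody algebras, and needs it to be equivariant for the loop group. It then passes to Whittaker models, using the identification of Whittaker invariants with coinvariants. Finally, it reaches $\cW$-modules through Raskin's affine Skryabin theorem \cite{R}. We know of no earlier proof that avoids these results.

In this paper we construct semiregular bimodules for the $\cW$-algebra itself, and read off the duality from them. The two inputs are the standard generators of the $\cW$-algebra and the two commuting current algebras in chiral differential operators on the group. The rest consists of Poincar\'e--Birkhoff--Witt arguments and long exact sequences.

\section{Statement of results}

Let $\fg$ be a simple complex Lie algebra with Borel subalgebra $\fb$ and nilradical $\fn$. Let $\kappa$ be any level, possibly the critical level $\kappa_c$, and put $\kappa'=-\kappa+2\kappa_c$. Write $\cW_\kappa$ for the principal $\cW$-algebra and $\cW_\kappa\md$ for its renormalized derived category. This category is compactly generated by Raskin's generalized vacuum modules $\cW^n_\kappa$, $n\geqslant0$, cf.\ Subsection \ref{ss:ren}.

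\subsection{Categorical Feigin--Fuchs duality}
We prove the main theorem of \cite{D}.

\begin{theo}\label{main}
There is a canonical duality of cocomplete dg-categories
$$\cW_\kappa\md^\vee\simeq\cW_{\kappa'}\md.$$
The corresponding equivalence $\D:\cW_\kappa\md^{c,op}\simeq\cW_{\kappa'}\md^c$ of compact objects sends $\cW^n_\kappa$ to $\cW^n_{\kappa'}[n\dim\fb]$ for $n\geqslant1$.
\end{theo}

The functor $\D$ is given by the formula \eqref{kernel}. The evaluation pairing of such a duality is what \cite{D} calls semi-infinite cohomology. We also recover the classical form of the statement.

\begin{cor}\label{verma}
The functor $X\mapsto\D X[-\dim\fn]$ is an anti-equivalence between the categories of Verma modules at levels $\kappa$ and $\kappa'$, and between the pretriangulated categories they generate.
\end{cor}

We do not compare $\D$ with the functor constructed in \cite{D}, and we do not compute the resulting bijection on highest weights.

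\subsection{The method and its antecedents}
We assign degrees to modes, depending on a real parameter $\nu$. To leading order the BRST differential is then a Koszul differential, and the generators of $\cW_\kappa$ are free fields. As $\nu$ grows, modes pass through degree zero. Each such crossing gives a short exact sequence of bimodules and a short exact sequence of generalized vacuum modules. These sequences suffice for all the Ext computations.

Several ingredients have precedents. The double Drinfeld--Sokolov reduction of chiral differential operators was studied by Frenkel--Styrkas and Arakawa \cite{FS,A2}, and \cite{D} points out that it is related to the kernel of the duality. Passing between semiregular modules by inverting one element is an idea of Arkhipov \cite{Ar2}. Our degrees are of Moy--Prasad type. They refine the Kazhdan--Kostant filtrations of \cite{R}, and related families of modules appear in \cite[\S4]{DR} and \cite[\S5.5]{Y}. The linearization at the nilpotent element is in the spirit of Losev's decomposition theorem \cite{L}.

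\subsection{Organization of the paper}
Section \ref{s:pre} fixes notation and introduces the degrees. Section \ref{s:bim} constructs the bimodules. Section \ref{s:vac} treats the generalized vacuum modules, and Section \ref{s:dual} proves the duality.

\section{Preliminaries}\label{s:pre}

Modules over vertex algebras are smooth, with no grading assumed. We abbreviate $\cW=\cW_\kappa$ and $\cW'=\cW_{\kappa'}$, and mark objects attached to $\cW'$ with a prime. A \emph{bimodule} is a module over $\cW\otimes\cW'$.

\subsection{The $\cW$-algebra}
Let $r$ and $h$ be the rank and Coxeter number of $\fg$. Fix a principal triple $(e,2\check\rho,f)$ and grade $\fg=\bigoplus\fg_j$ by $\check\rho$, so that $\fn=\fg_{>0}$. Let $\psi\in\fg^*$ be the Killing pairing with $f$. It vanishes on $\fg_j$ for $j\neq1$.

Choose a homogeneous basis $x_\alpha$ of $\fn$, with ghosts $b_\alpha,c^\alpha$. The Drinfeld--Sokolov complex of a module for the currents $J_x$, $x\in\fg$, is its tensor product with the ghost Fock module. The differential is the zero mode of
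$$q=\sum_\alpha\big(J_{x_\alpha}-\psi(x_\alpha)\big)c^\alpha+(\text{terms of the form } bcc).$$
For $x,x_\alpha\in\fg_j$, give $J_x$ and $b_\alpha$ \emph{weight} $1-j$, and give $c^\alpha$ weight $j$. A derivative has weight $1$, so $q$ has weight $1$. If a field $u$ has weight $\Delta$, the \emph{energy} of $u_{(m)}$ is $\Delta-m-1$.

The cohomology of this complex for the vacuum module at level $\kappa$ is $\cW$. It acts on the cohomology for any other smooth module. We define $\cW'$ using $-\psi$; conjugation by $\check\rho(-1)$ shows that the sign does not affect the algebra.

Choose a basis $a_i\in\fg_{1-d_i}$, $1\leqslant i\leqslant r$, of the centralizer $\fg^f$. Then $2\leqslant d_i\leqslant h$ and $\sum d_i=\dim\fb$. We use the following structure theorem, which goes back to Feigin--Frenkel.

\begin{theo}[{\cite[Theorem 4.1]{KW}, \cite[Chapter 15]{FBZ}}]\label{gens}
At any level, $\cW$ is freely generated by the classes of cocycles $W^i=\hat J_{a_i}+\cdots$ of weight $d_i$. Here $\hat J_x$ is the sum of $J_x$ and a ghost bilinear. The omitted terms are normally ordered monomials in the $\hat J_x$, $x\in\fg_{\leqslant0}$, having at least two factors or a derivative.
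\end{theo}

By a \emph{mode} of $\cW$ we mean one of the operators $W^i_{(m)}$.

\subsection{The renormalized category}\label{ss:ren}
By definition \cite[\S4]{R}, $\cW\md$ is the ind-completion of the pretriangulated subcategory of the bounded derived category generated by the modules $\cW^n$, $n\geqslant0$. The module $\cW^0$ is the vacuum module. For $n\geqslant1$ we need only the following description of $\cW^n$.

\medskip
\noindent$(*)$ \emph{There is a vector $v\in\cW^n$ killed by the $W^i_{(m)}$ with $m\geqslant nd_i$, such that the ordered monomials in the other modes, applied to $v$, form a basis.}
\medskip

This restates the fact that $\cW^n$ quantizes opers with singularity at most $n$ \cite[\S4.5]{R}. Namely, $\cW^n$ is graded by energy and has a filtration in which $W^i_{(m)}$ has degree $d_i$. The associated graded is the polynomial ring on the symbols with $m<nd_i$, which gives the basis. The $d$th step of the filtration has energies at least $-(n-1)d$, which forces $W^i_{(m)}v=0$ for $m\geqslant nd_i$.

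\subsection{Degrees}
Put $\epsilon=1/(3h)$, and let $\nu\geqslant1+3\epsilon$ be real. Suppose that each field $u$ in a set of generators has a weight $\Delta(u)$ and a real number $o(u)$, called its \emph{defect}. Set
\begin{equation}\label{deg}
\deg_\nu u_{(m)}=\nu\Delta(u)-m-1-o(u).
\end{equation}
The defect of a normally ordered monomial $X$ is the sum of the defects of its factors, plus $\nu-1$ for each derivative. With this convention, every product of modes occurring in $X_{(m)}$ has total degree given by \eqref{deg} with $u=X$.

Give each $W^i$ defect $\epsilon$.

\begin{lemma}[Straightening]\label{str}
Let $v$ be a vector in a $\cW$-module, killed by a set $L$ of modes. Order the modes so that those in $L$ come last. A product of modes of degree $t$, applied to $v$, equals its ordered rearrangement plus a finite combination of ordered monomials of degree less than $t$. Monomials with a factor in $L$ may be omitted.
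\end{lemma}

\begin{proof}
We have
$$[W^i_{(m)},W^j_{(n)}]=\sum_{p\geqslant0}\binom mp\big(W^i_{(p)}W^j\big)_{(m+n-p)},$$
and $W^i_{(p)}W^j$ is a combination of monomials of weight $d_i+d_j-p-1$. By \eqref{deg}, every product on the right has degree at most
$$\deg_\nu W^i_{(m)}+\deg_\nu W^j_{(n)}+2\epsilon-(\nu-1)<\deg_\nu W^i_{(m)}+\deg_\nu W^j_{(n)}.$$
The weights of its factors add up to less than $d_i+d_j$, and only finitely many of these products act nontrivially on a given vector. Induct on the sum of the weights, and then on the number of inversions.
\end{proof}

A \emph{$\nu$-filtration} on a module $N$ is an exhaustive increasing filtration $F_tN$, $t\in\mathbb R$, with discrete jumps, such that $F_{<0}N=0$ and $wF_tN\subset F_{t+\deg_\nu w}N$ for every mode $w$. By the estimate above, the modes commute on $\gr N$.

\subsection{Walls}
The degree of $W^i_{(m)}$ increases with $\nu$. It vanishes at $\nu=(m+1+\epsilon)/d_i$, which we call the \emph{wall} of this mode. At $\nu=n+3\epsilon$, for an integer $n\geqslant1$, the degree lies strictly between $nd_i-m-1$ and $nd_i-m$. It is therefore negative exactly when $m\geqslant nd_i$.

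List the modes with $m\geqslant d_i$ as $w_0,w_1,\ldots$, with walls $\nu_0\leqslant\nu_1\leqslant\cdots$. Put
$$L_k=\{w_k,w_{k+1},\ldots\}.$$
For $k=(n-1)\dim\fb$ this is the set of modes with $m\geqslant nd_i$. Write $N^{L_k}$ for the vectors of $N$ killed by $L_k$. By smoothness, $N=\bigcup_kN^{L_k}$.

\begin{lemma}\label{norm}
In any module $N$, the mode $w_k$ preserves $N^{L_{k+1}}$.
\end{lemma}

\begin{proof}
Take $\nu=\nu_k$, $v\in N^{L_{k+1}}$ and $w\in L_{k+1}$. The product $ww_k$ has degree at most zero, and its rearrangement kills $v$. By Lemma \ref{str}, $ww_kv$ is a combination of monomials of negative degree in the modes outside $L_{k+1}$. All of those modes have nonnegative degree, so $ww_kv=0$.
\end{proof}

\section{The semiregular bimodules}\label{s:bim}

In this section we prove the following. We use the same letter for a mode of $\cW$ and for the corresponding polynomial variable.

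\begin{pro}\label{bim}
There are bimodules $P_k$ and $\widetilde P_k$, $k\geqslant0$, graded by energy, and exact sequences
\begin{equation}\label{sesP}
0\to P_{k+1}\to\widetilde P_k\to P_k\to0.
\end{equation}
Both $P_k$ and $\widetilde P_k$ have $\nu_k$-filtrations for the two actions. We have
$$\gr P_k=\bigotimes_{w\notin L_k}\C[w]\otimes\bigotimes_{w\in L_k}\C[w^{\pm1}]/\C[w],$$
and $\gr\widetilde P_k$ is obtained by replacing the factor for $w_k$ with $\C[w_k^{\pm1}]$. On these spaces, a mode $w$ of $\cW$ acts as multiplication by $w$, and the corresponding mode of $\cW'$ as multiplication by $-w$.
\end{pro}

Here and below, infinite tensor products are restricted with respect to the vectors $1\in\C[w]$ and $w^{-1}\in\C[w^{\pm1}]/\C[w]$. The product of these distinguished vectors has degree zero.

\subsection{Free fields}
Consider the $\beta\gamma$ system on $\fg$. It has fields $\beta_x$, $x\in\fg$, and a $\fg$-valued field $\gamma$, and we allow formal power series in $\gamma$. Give $\beta_x$ weight $1-j$ for $x\in\fg_j$, and give the components of $\gamma$ along $\fg_j$ weight $j$.

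\begin{lemma}\label{cdo}
This vertex algebra contains commuting currents of levels $\kappa$ and $\kappa'$ of the form
$$J_x=\psi(x)+\beta_x+\tfrac12\psi([\gamma,x])+\cdots,\qquad
J'_x=-\psi(x)-\beta_x+\tfrac12\psi([\gamma,x])+\cdots.$$
They have weight $1-j$ for $x\in\fg_j$. Each omitted monomial has at least two factors or a derivative.
\end{lemma}

\begin{proof}
The algebra of chiral differential operators of level $\kappa$ on a group with Lie algebra $\fg$ contains commuting currents of levels $\kappa$ and $\kappa'$. They lift the vector fields of right and left translation \cite[Theorem 2.5]{GMS1}, \cite{AG}. Restrict to the formal neighborhood of the identity, and use exponential coordinates. The vector fields become
$$x+\tfrac12[\gamma,x]+O(\gamma^2)\qquad\text{and}\qquad-x+\tfrac12[\gamma,x]+O(\gamma^2).$$

Algebras of chiral differential operators are classified by closed three-forms modulo exact ones, and their automorphisms are the closed two-forms \cite[Theorem 7.2]{GMS2}. By the formal Poincar\'e lemma, ours can be identified with the $\beta\gamma$ system. The identifications form an affine space on which $\check\rho(\mathbb G_m)$ acts by conjugation. Taking the component of degree zero gives an equivariant one.

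Each current now has the form $\sum\xi^a(\gamma)\beta_a+\sum\omega_a(\gamma)\partial\gamma^a$, where $\xi$ is its vector field. It is homogeneous of the stated weight. To finish, apply the automorphism $\beta_x\mapsto\beta_x+\psi(x)$, which preserves weights.
\end{proof}

Write $\fg=\fg^f\oplus\mathfrak m\oplus\fn$, where $\mathfrak m=[e,\fg_{<0}]$. Since $\operatorname{ad}f:\mathfrak m\to\fg_{<0}$ is bijective, the functionals $\psi([\gamma,x_\alpha])$ form a basis of the coordinates along $\mathfrak m$. We single out the following commuting fields:
\begin{itemize}
\item those of the \emph{first kind}, $y^i=\beta_{a_i}$, of weight $d_i$;
\item those of the \emph{second kind}, $\beta_{x_\alpha}$ and $\psi([\gamma,x_\alpha])$, of weight at most zero.
\end{itemize}
Together with their conjugates they generate the $\beta\gamma$ system. We call their modes \emph{variables}.

Adjoin ghosts $b,c$ for $J$ and $b',c'$ for $J'$. In each conjugate pair of free fields the weights add up to $1$, so exactly one is positive. Give that field defect $\epsilon$, and give the other defect $\nu-1-\epsilon$. Then conjugate modes have opposite degrees, so $\deg_\nu$ grades the algebra of free modes. Every factor and every derivative contributes at least $\epsilon$ to the defect of a monomial.

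Let $U$ be a graded module for the $\beta\gamma$ modes, with degrees bounded below. Only finitely many monomials have defect below a given bound. Hence each mode of $J_x$ or $J'_x$ acts on each vector of $U$ by a finite sum. The current algebra relations hold on $U$, as one sees by truncating the series and passing to the limit in the commutator formula.

So we may form the Drinfeld--Sokolov complex $(U\otimes\Lambda,Q)$ for both actions, with the characters $\psi$ and $-\psi$. Here $\Lambda$ is the Fock module of all the ghosts. We grade $\Lambda$ by $\deg_\nu$, starting from degree zero.

\subsection{Linearization}

\begin{lemma}\label{lin}
Up to operators of lower degree on $U\otimes\Lambda$,
$$W^i_{(m)}\equiv y^i_{(m)},\qquad W'^i_{(m)}\equiv-y^i_{(m)},\qquad Q\equiv Q_0=\sum_yy\,c_y.$$
The sum runs over the variables of the second kind, the $c_y$ form a basis of the modes of $c$ and $c'$, and $Q_0$ has degree zero.
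\end{lemma}

\begin{proof}
For $x\in\fg_{\leqslant0}$ we have $\psi(x)=0$, so every term of $\hat J_x$ has defect at least $\epsilon$. By Theorem \ref{gens} and Lemma \ref{cdo}, $W^i$ equals $\beta_{a_i}+\frac12\psi([\gamma,a_i])$ up to terms of defect at least $2\epsilon$. As $a_i$ centralizes $f$, this is $y^i$, which has defect $\epsilon$. The same reasoning applies to $W'^i$.

The constants $\pm\psi(x_\alpha)$ cancel in $q+q'$. Its quadratic part without derivatives is
$$\sum_\alpha\beta_{x_\alpha}(c^\alpha-c'^\alpha)+\tfrac12\sum_\alpha\psi([\gamma,x_\alpha])(c^\alpha+c'^\alpha).$$
This has weight $1$ and defect $\nu-1$, so its zero mode $Q_0$ has degree zero.

Any other term of $q+q'$ is a ghost $c$ or $c'$ times a monomial $X$ of weight at most zero, where $X$ has at least two factors or a derivative. Some factor of $X$ must have nonpositive weight. The term therefore has defect at least $\epsilon+(\nu-1-\epsilon)+\epsilon>\nu-1$.
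\end{proof}

\subsection{Fock modules}
The $\beta\gamma$ modes act by differential operators in the variables. Consider modules $U=\bigotimes_yU_y$, where each $U_y$ is one of
$$\C[y],\qquad\C[y^{\pm1}],\qquad\C[y^{\pm1}]/\C[y].$$
Call $U$ \emph{adapted} to $\nu$ if $U_y$ is the first of these whenever $\deg_\nu y>0$, and the last whenever $\deg_\nu y<0$. Only finitely many variables have degree in a bounded interval. Thus an adapted module is graded by a discrete set of nonnegative numbers.

Write $\Psi(U)$ for the total cohomology of $(U\otimes\Lambda,Q)$. It is a bimodule, graded by energy. It does not depend on the value of $\nu$ to which $U$ is adapted.

\begin{lemma}\label{coh}
Let $U$ be adapted to $\nu$. If $U_y=\C[y^{\pm1}]$ for some $y$ of the second kind, then $\Psi(U)=0$.

Otherwise $\Psi(U)$ lies in one cohomological degree, determined by the factors of the second kind. It has a $\nu$-filtration with
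$$\gr\Psi(U)=\bigotimes_{y\text{ of the first kind}}U_y,$$
on which $W^i_{(m)}$ and $W'^i_{(m)}$ act as $y^i_{(m)}$ and $-y^i_{(m)}$.
\end{lemma}

\begin{proof}
Filter $U\otimes\Lambda$ by degree. By Lemma \ref{lin}, the associated graded complex is the tensor product of the factors of the first kind with the complexes
$$U_y\xrightarrow{\ y\ }U_y\,c_y,\qquad y\text{ of the second kind}.$$
Such a complex is acyclic if $U_y=\C[y^{\pm1}]$. In the other two cases its cohomology is spanned by $1\cdot c_y$ or by $y^{-1}$, respectively. Since $\deg_\nu c_y=-\deg_\nu y$, this vector has the lowest degree in its factor.

So the associated graded complex has cohomology in at most one cohomological degree. The filtration is exhaustive, discrete and bounded below, so taking cohomology commutes with $\gr$. The claim about the modes follows from Lemma \ref{lin}.
\end{proof}

\subsection{Crossing the walls}

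\begin{proof}[Proof of Proposition \ref{bim}]
Begin with the unique module adapted to $1+3\epsilon$, and let $\nu$ increase. Variables of the first kind pass from negative to positive degree, and those of the second kind from positive to negative degree. Finitely many do so in any bounded interval.

Each time a variable $y$ reaches degree zero, we change the factor $U_y$. At a given wall we treat the variables one at a time, beginning with the first kind. The sequence
$$0\to\C[y]\to\C[y^{\pm1}]\to\C[y^{\pm1}]/\C[y]\to0$$
gives a short exact sequence of modules, all adapted to the wall of $y$. Its outer terms are the modules before and after the change.

Suppose $y$ is of the second kind. Then $\Psi$ kills the middle term, so the connecting homomorphism identifies the bimodules before and after the change.

The variables of the first kind that we meet correspond to $w_0,w_1,\ldots$, and we take them in this order. Let $P_k$ be the value of $\Psi$ just before the change at $w_k$, and let $\widetilde P_k$ be its value on the middle term. The three terms have cohomology in the same degree, so we obtain a short exact sequence of bimodules. By the previous paragraph, its subobject is identified with $P_{k+1}$. Lemma \ref{coh} supplies the filtrations.
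\end{proof}

\section{Generalized vacuum modules}\label{s:vac}

We now find the compact generators of $\cW\md$ inside the bimodules $P_k$. Each statement has a counterpart with $\cW$ and $\cW'$ interchanged, with the same proof.

\subsection{Invariants}

\begin{lemma}\label{inv}
Let $N$ be $P_k$ or $\widetilde P_k$, and let $j\geqslant k$. Then $w_j$ is surjective on $N^{L_{j+1}}$, and $\gr(N^{L_j})=(\gr N)^{L_j}$.
\end{lemma}

\begin{proof}
Fix $t$. We prove the equality in degrees at most $t$ by descending induction on $j$. For large $j$ it holds because $L_j$ kills $F_tN$.

Assume it for $j+1$, and let $-d\leqslant0$ be the degree of $w_j$. This mode preserves $N^{L_{j+1}}$ by Lemma \ref{norm}. It is surjective on $(\gr N)^{L_{j+1}}$ by Proposition \ref{bim}. Correcting errors one filtration step at a time, we find that
$$w_j:F_sN^{L_{j+1}}\to F_{s-d}N^{L_{j+1}}$$
is surjective for all $s\leqslant t$. Consequently, in degrees at most $t$, every element of its kernel on $\gr(N^{L_{j+1}})$ lifts to its kernel $N^{L_j}$. This completes the induction. As $t$ was arbitrary, both assertions follow.
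\end{proof}

In particular, $\widetilde P_k^{L_k}=0$, and $\gr(P_k^{L_k})$ is the polynomial ring on the modes outside $L_k$. Let $v_k\in F_0P_k=\gr_0P_k$ be the distinguished vector. It is killed by $L_k$ and $L'_k$. Define a $\cW$-module and a $\cW'$-module by
$$A_k=P_k^{L'_k},\qquad A'_k=P_k^{L_k}.$$
By the description of their associated graded spaces, each has a basis of ordered monomials in the modes outside $L_k$, respectively $L'_k$, applied to $v_k$.

\begin{lemma}\label{univ}
For every $\cW$-module $N$, evaluation at $v_k$ identifies $\Hom(A_k,N)$ with $N^{L_k}$. There are exact sequences
\begin{equation}\label{sesA}
0\to A_{k+1}\to A_{k+1}\to A_k\to0,
\end{equation}
in which the first map sends $v_{k+1}$ to $w_kv_{k+1}$.
\end{lemma}

\begin{proof}
Let $u\in N^{L_k}$. By Lemma \ref{str}, the submodule of $A_k\oplus N$ generated by $(v_k,u)$ is spanned by ordered monomials in the modes outside $L_k$. It therefore projects isomorphically onto $A_k$, and is the graph of the required map.

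The first map in \eqref{sesA} now exists by Lemma \ref{norm}. Its cokernel has the universal property of $A_k$. To see that it is injective, filter $A_{k+1}$ by the $\nu_k$-degree of monomials. By Lemma \ref{str}, the associated graded map is multiplication by $w_k$ on a polynomial ring.
\end{proof}

Comparing bases with $(*)$, we get $\cW^n\simeq A_{(n-1)\dim\fb}$ for $n\geqslant1$.

Let $\cT$ be the pretriangulated subcategory of the bounded derived category generated by the $A_k$. By \eqref{sesA}, $A_j$ lies in the subcategory generated by $A_k$ whenever $j\leqslant k$. Hence $\cT$ is also generated by the $\cW^n$ with $n\geqslant1$.

\subsection{The vacuum module}
It remains to see that $\cW^0$ is a redundant generator. This subsection serves only to match our category with the one in \cite{R}.

\begin{pro}\label{vac}
The vacuum module lies in $\cT$. Hence $\cW\md=\Ind(\cT)$.
\end{pro}

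\begin{proof}
Take $\nu=1+3\epsilon$. The modes in $L_0$ have negative degree, and all others have positive degree. Let $R$ be the polynomial ring on the positive modes.

Filter the vacuum module by the degree of monomials. By Theorem \ref{gens} and Lemma \ref{str}, its associated graded is the quotient of $R$ by the finitely many variables $W^i_{(m)}$ with $0\leqslant m<d_i$. This has a finite Koszul resolution. So it suffices to show that a $\nu$-filtered module $M$ lies in $\cT$ whenever $\gr M$ has a finite resolution by finite free graded $R$-modules. We induct on the length of the resolution.

Suppose that $\gr M$ is finite free. A nonzero vector in the lowest step of the filtration is killed by $L_0$, and its symbol is part of a basis. It generates a copy of $A_0$, and the associated graded of the quotient is free of smaller rank. Thus $M\in\cT$.

In general, let $u\in F_tM$. Choose $k$ with $u\in M^{L_k}$, and consider the corresponding map $A_k\to M$. Let $K\subset A_k$ be the span of the vectors $u_1\cdots u_pv_k$, with the $u_i$ modes, for which some terminal segment $u_i\cdots u_p$ has degree less than $-t$. This is a submodule, and it maps to zero in $M$.

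Order the modes with the positive ones first and $L_k$ last. If an adjacent pair $u_iu_{i+1}$ is out of order, then either $u_{i+1}$ is positive or both are negative. A terminal segment beginning at $u_{i+1}$ can thus be shortened or lengthened by one factor without raising its degree. So we may choose the segment not to separate the pair, and then each step of straightening preserves the condition defining $K$. It follows that $K$ is spanned by the ordered monomials whose negative part has degree less than $-t$.

Only finitely many negative parts survive in $A_k/K$. Filter $A_k/K$ by the degree of monomials plus $t$. Then its associated graded is finite free over $R$, and its map to $M$ is filtered.

Apply this to lifts of a finite set of homogeneous generators of $\gr M$. We obtain a filtered map $\Pi\to M$ which is surjective on $\gr$, with $\gr\Pi$ finite free. The map is then surjective, and the associated graded of its kernel is the kernel of $\gr\Pi\to\gr M$. By Schanuel's lemma, the latter has a shorter finite free resolution. Both $\Pi$ and the kernel lie in $\cT$, hence so does $M$.
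\end{proof}

\section{Categorical Feigin--Fuchs duality}\label{s:dual}

We write $X\boxtimes Y$ for the bimodule given by the tensor product of a $\cW$-module and a $\cW'$-module. This operation is exact in each variable, so it passes to the derived dg-categories.

\subsection{The Ext computation}
Let $\phi_k:A_k\boxtimes A'_k\to P_k$ be the map sending $v_k\otimes v_k$ to $v_k$.

\begin{pro}\label{ext}
For $Y\in\cT'$ we have $\RHom(A_k\boxtimes Y,\widetilde P_k)=0$, and $g\mapsto\phi_k\circ(1\boxtimes g)$ is an isomorphism
$$\RHom(Y,A'_k)\xrightarrow{\ \sim\ }\RHom(A_k\boxtimes Y,P_k).$$
The same holds with $\cW$ and $\cW'$ interchanged.
\end{pro}

\begin{proof}
For a bimodule $I$ and any $\cW'$-module $Y$, Lemma \ref{univ} gives an adjunction
$$\Hom(A_j\boxtimes Y,I)=\Hom(Y,I^{L_j}).$$
Suppose that $I$ is injective. Then $I^{L_j}$ is an injective $\cW'$-module. Moreover, applying $\Hom(-\boxtimes Y,I)$ to \eqref{sesA} with $Y=I^{L_{j+1}}$ shows that $w_j$ is surjective on $I^{L_{j+1}}$.

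Let $N$ be $P_k$ or $\widetilde P_k$. Choose an injective resolution in the Grothendieck category of bimodules, and let $C=(N\to I^0\to I^1\to\cdots)$ be the augmented complex. By the previous paragraph and Lemma \ref{inv}, for $j\geqslant k$ we have exact sequences of complexes
$$0\to C^{L_j}\to C^{L_{j+1}}\xrightarrow{\ w_j\ }C^{L_{j+1}}\to0.$$

We claim that $C^{L_j}$ is acyclic for all $j\geqslant k$. If not, let $p$ be the least degree in which one of these complexes has cohomology. The long exact sequences show that all the maps $H^p(C^{L_j})\to H^p(C^{L_{j+1}})$ are injective. But their colimit is $H^p(C)=0$, a contradiction.

Thus $(I^\bullet)^{L_k}$ is an injective resolution of $N^{L_k}$, and the adjunction gives
$$\RHom(A_k\boxtimes Y,N)=\RHom(Y,N^{L_k}).$$
For $N=\widetilde P_k$ the invariants vanish. For $N=P_k$ they are $A'_k$, and the counit of the adjunction is $\phi_k$.
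\end{proof}

\subsection{The duality}

\begin{proof}[Proof of Theorem \ref{main}]
The sequences \eqref{sesP} define morphisms $P_0\to P_1[1]\to P_2[2]\to\cdots$. For $X\in\cT$ and $Y\in\cT'$, set
\begin{equation}\label{kernel}
\cK(X,Y)=\varinjlim_k\RHom\big(X\boxtimes Y,\,P_k[k+\dim\fb]\big).
\end{equation}
This is exact in each variable. So $X\mapsto\cK(X,-)$ defines an exact functor $\D:\cT^{op}\to\Ind(\cT')$.

The cone of the $j$th transition map is a shift of $\widetilde P_j$. For $j\geqslant k$, the module $A_k$ lies in the subcategory generated by $A_j$. Hence $\RHom(A_k\boxtimes Y,\widetilde P_j)=0$ by Proposition \ref{ext}, and the colimit for $X=A_k$ is constant from the $k$th term on. The same is true for $Y=A'_k$. By Proposition \ref{ext} again, composition with $\phi_k$ gives isomorphisms
\begin{align}
\RHom(Y,A'_k)[k+\dim\fb]&\simeq\cK(A_k,Y),\label{one}\\
\RHom(X,A_k)[k+\dim\fb]&\simeq\cK(X,A'_k).\label{two}
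\end{align}

The first says that $\D A_k\simeq A'_k[k+\dim\fb]$, with universal element $\phi_k$. In particular, $\D$ takes values in $\cT'$. By the Yoneda lemma, the map
$$\RHom(X,A_k)\to\RHom(\D A_k,\D X)\simeq\cK(X,A'_k)[-k-\dim\fb]$$
sends $g$ to $\phi_k\circ(g\boxtimes1)$. This is an isomorphism by \eqref{two}. Since the $A_k$ generate $\cT$, the functor $\D$ is fully faithful. Its image contains the generators of $\cT'$, so $\D:\cT^{op}\simeq\cT'$.

The dual of $\Ind(\cT)$ is $\Ind(\cT^{op})$ \cite[Chapter 1, \S7.3]{GR}. With Proposition \ref{vac}, we obtain
$$\cW\md^\vee=\Ind(\cT^{op})\simeq\Ind(\cT')=\cW'\md.$$
Taking $k=(n-1)\dim\fb$ gives the formula for $\D\cW^n$.
\end{proof}

\begin{re}
Given the principal triple, $\D$ is independent of our remaining choices up to isomorphism. The generators $W^i$ do not enter \eqref{kernel}.

Two equivariant identifications in Lemma \ref{cdo} differ by a closed two-form $d\eta$, with $\eta$ invariant under $\check\rho$. The zero mode of $\sum\eta_a(\gamma)\partial\gamma^a$ strictly lowers degree. Its exponential, taken with the appropriate sign, therefore acts on every adapted module and intertwines the two pairs of currents, naturally in the module.

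As for the ordered bases, away from the walls the adapted module is generated by a vector killed by all modes of negative degree, so it is intrinsic. Crossing the $p$ variables of one kind at a wall amounts to applying an exact functor to a generator of $\operatorname{Ext}^p$ between the $D$-modules $\mathscr O$ and $\delta_0$ on $\mathbb A^p$. This Ext group is a line. A change of bases thus only rescales the transition maps, which does not affect the colimit.
\end{re}

\subsection{Verma modules}

\begin{proof}[Proof of Corollary \ref{verma}]
The Zhu algebra $Z$ of $\cW$ is the polynomial ring on the modes $z_i=W^i_{(d_i-1)}$ \cite{A1}. It acts on the singular vectors $N^{L_0}$ of any module, and hence on $A_0$ by endomorphisms. The monomial basis shows that $A_0$ is free over $Z$, and that $Zv_0$ is its part of energy zero, where $v_0$ is placed in energy zero. The Verma module of a character $\chi$ of $Z$ is
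$$M(\chi)=A_0/\big(z_1-\chi(z_1),\ldots,z_r-\chi(z_r)\big)A_0.$$

Inside $P_0$, the subspace $Zv_0$ is killed by $L_0$, so it lies in the energy zero part $Z'v_0$ of $A'_0$. By symmetry $Zv_0=Z'v_0$. The rule $zv_0=\sigma(z)v_0$ therefore defines an isomorphism of algebras $\sigma:Z\to Z'$. Under \eqref{one}, $\D$ carries the endomorphism $z$ of $A_0$ to the endomorphism $\sigma(z)$ of $A'_0[\dim\fb]$.

Let $N_i$ be the quotient of $A_0$ by the first $i$ of the elements $z_j-\chi(z_j)$. Let $N'_i$ be the quotient of $A'_0$ by their images under $\sigma$. By freeness we have $Z$-equivariant exact sequences
$$0\to N_{i-1}\to N_{i-1}\to N_i\to0,$$
and likewise for the $N'_i$. Hence $N_i\in\cT$. By induction and the long exact sequence, $\D N_i$ has a single cohomology module, in degree $i-\dim\fb$, and this module is $Z$-equivariantly isomorphic to $N'_i$. For $i=r$ we obtain
$$\D M(\chi)\simeq M'(\chi\circ\sigma^{-1})[\dim\fn].$$
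Since $\D$ is an equivalence and $\sigma$ is bijective, the corollary follows.
\end{proof}

\end{document}
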